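\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}
\title{Optimal-$Q/V$ dielectric cavities in SiC with absorbing surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Color centers need cavities with a large ratio $Q/V$ of quality factor to mode volume to emit efficiently into their zero phonon line. For a perfectly transparent material this ratio has no ceiling, but real surfaces absorb. Here we determine the largest $Q/V$ compatible with a given surface quality, over cavities of every shape and size. We describe the absorption by a length $\delta$. For an emitter far from all surfaces, we prove that the optimal Purcell factor is $\lambda/(2\pi n\delta)$ to leading order, and we give a layered design that attains it. If the emitter is only required to be $\lambda/2n$ from the surfaces, no geometry gains more than 12\% over this value. For 3C SiC at 1100 nm and $\delta=1$ pm, ten shells give $Q/V>8.1\times10^5\,(n/\lambda)^3$ with absorption included, against a limit of $9.3\times10^5\,(n/\lambda)^3$ at the same emitter depth. All results are analytical.
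\end{abstract}

\maketitle

\section{Introduction}

Quantum networks built from solid state spins require an efficient interface between each spin and a single optical mode. The divacancy in silicon carbide is a good candidate, since it combines a long lived spin with near-infrared emission in a material available as wafers. Like the $NV^-$ center in diamond, however, it emits only a few percent of its light in the zero phonon line (ZPL) \cite{christle}. A resonant cavity multiplies the ZPL rate of an aligned emitter by the Purcell factor
\begin{gather}\label{eq:purcell}
F=\frac{3}{4\pi^2}\left(\frac{\lambda}{n}\right)^3\frac{Q}{V},
\end{gather}
where $\lambda=2\pi/k$ is the vacuum wavelength, $n$ is the refractive index, and the mode volume $V$ is evaluated at the emitter.

Much effort has gone into raising $Q/V$. Chatzopoulos et al.\ \cite{source} designed a modified L3 cavity in 3C SiC with a simulated $Q/V\approx5\times10^5\,(n/\lambda)^3$ and measured $Q=7{,}134$. In 4H SiC, $Q=6.3\times10^5$ has since been measured \cite{song}, and single defects have been coupled to cavities \cite{crook,lukin}. In silicon, simulated $Q$ factors exceed $10^9$ \cite{asano18} and bowtie cavities reach deeply subwavelength volumes \cite{choi,albrechtsen}. Measured $Q$ factors remain far below the best simulated ones, and surface absorption is one of the established causes \cite{borselli,asano17}.

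Existing limits do not identify the best cavity for a given surface quality. Bounds on the local density of states (LDOS) are made finite by bulk absorption \cite{miller}, by a finite bandwidth \cite{shim}, or by combinations of these with a finite design region \cite{gustafsson,chao}. At a single frequency, for a transparent material and unrestricted size, the achievable LDOS diverges \cite{chao}. Bounds on $V$ alone \cite{zhao} leave $Q$ undetermined.

In this Letter we show that surface absorption alone gives a finite optimum, and we find it. Let $d$ be the radius of homogeneous material required around the emitter, and let $\delta$ be the surface absorption length defined below. For thin, weakly absorbing surfaces, the supremum $F^*$ of the Purcell factor over all geometries obeys
\begin{gather}
\frac{1}{nk\delta}\le F^*\le\frac{1}{nk\delta\,C(nkd)},\label{eq:main}\\
C(x)=1-j_0(x)^2-j_1(x)^2,\label{eq:C}
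\end{gather}
with $j_l$ the spherical Bessel functions. The function $C$ increases to 1 and already equals $1-\pi^{-2}\approx0.90$ at $d=\lambda/2n$.

The lower bound comes from a spherical Bragg resonator. This geometry is known \cite{brady,xu}, and its two-dimensional analogue was found numerically to approach finite-bandwidth LDOS bounds \cite{chao}. The upper bound comes from momentum conservation and is a multiplier argument in the sense of Morawetz and Ludwig \cite{morawetz}. Such arguments have given estimates for scalar waves \cite{perthame} and for Maxwell's equations \cite{cms} in media that do not trap light. What is new here is a bound that holds however strongly the medium traps light, together with a proof that its constant is optimal.

\section{Model}

The emitter is an electric dipole at the origin of a nonmagnetic medium with scalar permittivity $\varepsilon=\varepsilon_1+i\varepsilon_2$. We call a structure admissible if it meets three conditions.

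(i) For $r<d$, $\varepsilon=n^2>1$. For $r\ge d$, $\varepsilon$ is Lipschitz continuous, $1\le\varepsilon_1\le n^2$, and $\varepsilon-1$ decays exponentially at infinity.

(ii) For $r>d$, every interface absorbs:
\begin{gather}\label{eq:loss}
\varepsilon_2\ge\delta\,|\nabla\varepsilon_1| .
\end{gather}
Additional loss in the bulk or in a defective layer is allowed.

(iii) For $r>d$, the material varies no faster than on a microscopic length $t$:
\begin{gather}\label{eq:smooth}
|\nabla\varepsilon_1|\le\varepsilon_1/t,\qquad|\nabla\varepsilon_2|\le\varepsilon_2/t .
\end{gather}
On the sphere $r=d$ we have $\varepsilon_1=n^2$, and $\varepsilon_2$ has a constant residual value $\varepsilon_b\le\delta/t$.

These conditions describe an arbitrary solid whose surface is blurred over the length $t$. To see this, let $f$ and $\sigma$ be the convolutions of $e^{-r/t}/8\pi t^3$ with the indicator function of the solid and with the area measure of its surface. Then $|\nabla f|\le\sigma$, $|\nabla f|\le f/t$ and $|\nabla\sigma|\le\sigma/t$. With $f_0$ the minimum of $f$ over $r\le d$, the functions $\varepsilon_1=1+(n^2-1)\min(1,f/f_0)$ and $\varepsilon_2=\delta(n^2-1)\sigma/f_0$ satisfy Eqs.~(\ref{eq:loss}) and (\ref{eq:smooth}). Both equations survive the replacement of $\varepsilon_2$ by $\max(\varepsilon_2,\varepsilon_be^{-(r-d)/t})$, where $\varepsilon_b$ is the maximum of $\varepsilon_2$ on $r=d$. The quantities $\varepsilon_b$ and $1-f_0$ fall exponentially with the distance between this sphere and the surface.

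For a thin surface, equality in Eq.~(\ref{eq:loss}) gives
\begin{gather*}
\int\varepsilon_2|\mathbf E|^2\to\delta(n^2-1)\oint\left(|\mathbf E_\parallel|^2+\frac{|D_\perp|^2}{n^2}\right)dS .
\end{gather*}
On SiC ($n=2.6$), $\delta=1$ pm therefore corresponds to a 1 nm film with $\varepsilon\approx2.6+0.006i$. The regime of interest is $\delta\ll t\ll\lambda$.

We define $F$ as the power delivered by the dipole divided by its value in the bulk material. When one resonance dominates, this is Eq.~(\ref{eq:purcell}), which we use to express $F$ as a $Q/V$ ratio. The proofs do not assume a single resonance. We write $\eta$ for the fraction of the power that reaches the far field.

In the derivations we set $\varepsilon_0=\mu_0=k=1$, so that $\nabla\times\mathbf E=i\mathbf H$ and $\nabla\times\mathbf H=-i\varepsilon\mathbf E$ away from the origin. On a sphere of radius $r$ we define the complex power and the radiation pressure,
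\begin{gather*}
\Phi+i\Psi=\oint(\mathbf E\times\mathbf H^*)\cdot\hat{\mathbf r}\,dS,\\
\Pi=\oint\left(\varepsilon_1|\mathbf E_T|^2+|\mathbf H_T|^2-\varepsilon_1|E_r|^2-|H_r|^2\right)dS,
\end{gather*}
where $T$ denotes the tangential part. Poynting's theorem reads
\begin{gather}\label{eq:poynting}
\nabla\cdot(\mathbf E\times\mathbf H^*)=-\varepsilon_2|\mathbf E|^2+i\left(|\mathbf H|^2-\varepsilon_1|\mathbf E|^2\right).
\end{gather}

Wherever $\varepsilon$ depends only on $r$, the electric dipole wave $\mathbf H=\sqrt{3/8\pi}\,\sin\vartheta\,[u(r)/r]\,\hat{\bm\varphi}$ obeys
\begin{gather}\label{eq:ode}
u'=\varepsilon v,\qquad v'=-qu,\qquad q=1-\frac{2}{\varepsilon r^2}.
\end{gather}
For this wave $\oint|\mathbf H|^2=|u|^2$, $\oint|\mathbf E_T|^2=|v|^2$, $\oint|E_r|^2=2|u|^2/|\varepsilon r|^2$ and $\Phi+i\Psi=-iu^*v$.

For $r<d$ put $x=nr$ and let a dot denote $d/dx$. The real solutions are $\psi=xj_1(x)$ and $\phi=xy_1(x)$, with $\psi\dot\phi-\dot\psi\phi=1$ and $\psi^2+\phi^2=1+x^{-2}$. The pressure of the regular wave $\psi$ is
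\begin{gather}\label{eq:Cpsi}
\dot\psi^2+q\psi^2=C(x),
\end{gather}
since both sides vanish at $x=0$ and have derivative $4j_1^2/x$.

We take the dipole along the polar axis and normalize it so that $u=\psi+i\phi$ in the bulk, where $\Phi=1/n$. A surrounding structure adds only regular waves for $r<d$. The dipole wave becomes $u=c_0\psi+i\phi$, and the other multipoles carry no net power. Hence $F=\mathrm{Re}\,c_0$, and Eq.~(\ref{eq:poynting}) gives
\begin{gather}\label{eq:energy}
\frac Fn=\Phi_\infty+Y,\qquad Y=\int\varepsilon_2|\mathbf E|^2,
\end{gather}
with $\Phi_\infty=\eta F/n$.

\section{Design}

We first bound $F$ from below for any spherically symmetric structure. Let $(u,v)$ be the field of the dipole. Let $(u_0,v_0)$ be the real solution of Eq.~(\ref{eq:ode}) with $\varepsilon$ replaced by $\varepsilon_1$ and with $u_0=\psi$ near the origin. At infinity $u_0$ is a standing wave, whose amplitude we call $A$. The Wronskian $W=u_0v-v_0u$ equals $i/n$ for $r<d$, has modulus $A\sqrt{\Phi_\infty}$ at infinity, and satisfies
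\begin{gather*}
W'=-i\varepsilon_2\left(v_0v+\frac{2u_0u}{\varepsilon_1\varepsilon r^2}\right).
\end{gather*}
Integration and the Cauchy--Schwarz inequality give $1/n\le A\sqrt{\Phi_\infty}+\sqrt{Y_0Y}$, where
\begin{gather*}
Y_0=\int\varepsilon_2\left(v_0^2+\frac{2u_0^2}{\varepsilon_1^2r^2}\right)dr .
\end{gather*}
A second use of that inequality, with Eq.~(\ref{eq:energy}), yields
\begin{gather}\label{eq:lower}
F\ge\frac{1}{n(A^2+Y_0)} .
\end{gather}
This holds for any strength of the absorption.

The design is a SiC core of radius $a_0=x_m/n\ge d$, where $x_m$ is the $m$th positive zero of $j_1$, surrounded by $N$ SiC shells in air. Going outward, each air gap starts at a zero $a_j$ of $u_0$ and ends at the next zero $b_j$ of $v_0$. The following shell ends at the next zero $a_{j+1}$ of $u_0$. The outermost surface is at $a_N$. We set
\begin{gather*}
b=a_0+\frac\pi2,\qquad\mu=\left(1+\frac1{a_0^2}\right)\left(1+\frac1{b^2}\right)
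\end{gather*}
and require $a_0^2>2$ and $\mu<n^2$. Both conditions hold for every $m$ when $n=2.6$, and for large $m$ when $n>1$ is arbitrary.

Consider abrupt interfaces first, and let $p_j=n^2v_0(a_j)^2$. Equation (\ref{eq:Cpsi}) gives $p_0=C(x_m)$. In air $0<q<1$, so the angle $\arctan(u_0/v_0)$ increases at a rate between $q$ and 1. Thus $b_j$ exists and $b_j\ge a_j+\pi/2\ge b$. In the gap
\begin{gather*}
u_0(r)=v_0(a_j)\left[\psi(a_j)\phi(r)-\phi(a_j)\psi(r)\right],
\end{gather*}
and the formula for $\psi^2+\phi^2$ gives $u_0(b_j)^2\le\mu p_j/n^2$. The same expression outside the last shell gives $A^2\le\mu p_N/n^2$.

Inside a shell $u_0v_0\le0$, so $(n^2v_0^2+u_0^2)'=4u_0v_0/r^2\le0$. Therefore
\begin{gather}\label{eq:decay}
p_{j+1}\le u_0(b_j)^2\le\frac{\mu}{n^2}\,p_j .
\end{gather}
With equality in Eq.~(\ref{eq:loss}), the surface at $a_j$ contributes $\delta(1-n^{-2})p_j$ to $Y_0$, and the surface at $b_j$ contributes $2\delta(1-n^{-2})u_0(b_j)^2/b_j^2$. Summing the geometric series,
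\begin{gather*}
Y_0\le\delta\,C(x_m)\Lambda_m,\qquad
\Lambda_m=\frac{n^2-1}{n^2-\mu}\left(1+\frac{2\mu}{n^2b^2}\right).
\end{gather*}
With $k$ restored, Eq.~(\ref{eq:lower}) becomes
\begin{gather}\label{eq:design}
F\ge\frac{1}{nC(x_m)\left[\Lambda_mk\delta+(\mu/n^2)^{N+1}\right]} .
\end{gather}

To make the structure admissible at finite $t$, we replace each step by a linear ramp of $\varepsilon_1$ with width $\ell=\sqrt t$ and slope of magnitude $g=(n^2-1)/\ell$. Each ramp starts at the relevant zero of the solution in the ramped structure, so that phase errors do not accumulate. For $r\ge d$ we take $\varepsilon_2=\delta g\,e^{-D/t}$, with $D$ the distance to the nearest ramp. Conditions (i)--(iii) hold once $t\le(n^2-1)^{-2}$.

The coefficients of Eq.~(\ref{eq:ode}) are bounded above and below by positive constants for $r\ge a_0$. Each period therefore has bounded length, $u_0^2+v_0^2=O(p_j)$ within it, and $(u_0,v_0)$ changes by $O(\ell\sqrt{p_j})$ across a ramp, uniformly in $j$. The ratio $\mu/n^2$ in Eq.~(\ref{eq:decay}) thus changes by $O(\ell)$. The bound on the loss per period changes by $O(\ell)\delta p_j$ from the ramps and by $O(t/\ell)\delta p_j$ from the exponential tails. For small $t$ the series still converges and $A\to0$ as $N\to\infty$, so
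\begin{gather}\label{eq:lowerstar}
F^*\ge\frac{1-O(\sqrt{kt})}{nk\delta\,C(x_m)\Lambda_m},
\end{gather}
with an error term independent of $\delta$. Finally, $C(x_m)$ and $\Lambda_m$ both tend to 1 as $m\to\infty$. This proves the left inequality of Eq.~(\ref{eq:main}) in the limit $t\to0$.

\section{Results}

We now prove that every admissible structure, of any shape and size, satisfies
\begin{gather}
F\le\frac{1-\eta+\Delta}{(1-\theta)\,nk\delta\,C(nkd)},\label{eq:upper}\\
\Delta=\delta\left(\frac6t+3nk+\frac2d\right),\qquad\theta=3k^2d\,\delta,\nonumber
\end{gather}
provided $\theta<1$. The physical reason is simple. The field around the emitter exerts an outward pressure proportional to $F^2$. The interfaces must bear this pressure, and by Eq.~(\ref{eq:loss}) they absorb in proportion to the force they bear. The power available for absorption is only proportional to $F$.

We begin with the pressure just inside $r=d$. Below, $x=nd$, $C=C(x)$ and $q=1-2/x^2$. Define the stress tensor
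\begin{gather*}
T_{ij}=\mathrm{Re}\left(\varepsilon E_jE_i^*+H_jH_i^*\right)-\tfrac12\delta_{ij}\left(\varepsilon_1|\mathbf E|^2+|\mathbf H|^2\right).
\end{gather*}
With summation over repeated indices, Maxwell's equations give
\begin{gather}\label{eq:force}
\partial_jT_{ij}=-\tfrac12|\mathbf E|^2\partial_i\varepsilon_1+\varepsilon_2\,\mathrm{Im}(E_j^*\partial_iE_j),
\end{gather}
and $\Pi=-2\oint T_{rr}$. Since $\varepsilon$ is Lipschitz on each side of $r=d$, the fields away from the source have locally square integrable gradients on each side. This justifies the integrations by parts that follow.

For a regular solution in the homogeneous ball, integrating $\partial_j(T_{ij}r_i)=T_{ii}$ shows that $\Pi\,d=\int_{r<d}(n^2|\mathbf E|^2+|\mathbf H|^2)$. Comparison with Eq.~(\ref{eq:poynting}) gives
\begin{gather}\label{eq:regular}
|\Psi|\le\Pi\,d\quad\text{for regular waves.}
\end{gather}
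Applied to $\psi$, this reads $|\psi\dot\psi|\le xC$. Since $-q\le2/x^2$, it follows that
\begin{gather*}
(q\psi^2-\dot\psi^2)^2=C^2-4q\psi^2\dot\psi^2\le9C^2 .
\end{gather*}

To treat the singular dipole wave, let $w$ be the real solution with $w=-\dot\psi/C$ and $\dot w=q\psi/C$ at $r=d$. Its Wronskian with $\psi$ is 1, so $w-\phi$ is a real multiple of $\psi$. We may then write $u=c\psi+iw$ with $\mathrm{Re}\,c=F$. Substitution gives, for this wave,
\begin{gather*}
\Pi=|\dot u|^2+q|u|^2=C|c|^2+q/C,\\
-n\Psi=\psi\dot\psi\left(|c|^2-\frac q{C^2}\right)+\frac{q\psi^2-\dot\psi^2}{C}\,\mathrm{Im}\,c .
\end{gather*}
Put $z^2=(1+2/x^2)/C$, so that $|q|/C\le z^2$ and $1/C\le x^2z^2/2$. Then
\begin{gather*}
n|\Psi|\le x\left(C|c|^2+z^2\right)+3|c|\le3x\left(C|c|^2+z^2\right).
\end{gather*}
The rest of the field is regular, and it is orthogonal to the dipole wave on the sphere. Its contributions to $\Pi$ and $\Psi$ therefore add to those above and obey Eq.~(\ref{eq:regular}). Let $Z$ be its pressure plus $C|c|^2$. For the complete field at $r=d$ we obtain
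\begin{gather}\label{eq:inside}
Z\ge CF^2,\quad\Pi\ge Z-z^2,\quad|\Psi|\le3d\,(Z+z^2).
\end{gather}
These relations also hold just outside $r=d$. Indeed $\mathbf E_T$, $\mathbf H$ and $\varepsilon E_r$ are continuous and $|\varepsilon|\ge n^2$ there, so $\Psi$ is unchanged and $\Pi$ cannot decrease.

Next we bound the pressure that the structure can bear. Multiply Eq.~(\ref{eq:force}) by $2\hat r_i$ and integrate over $r>d$. Using $\partial_j\hat r_i=(\delta_{ij}-\hat r_i\hat r_j)/r$ and the far field relation $\Pi\to2\Phi_\infty$, we find
\begin{multline}\label{eq:momentum}
\Pi(d)+2\int\frac{\varepsilon_1|E_r|^2+|H_r|^2}{r}\\
=2\Phi_\infty-\int|\mathbf E|^2\partial_r\varepsilon_1+2\int\varepsilon_2\,\mathrm{Im}(E_j^*\partial_rE_j).
\end{multline}
The integral on the left is nonnegative for every geometry. By Eq.~(\ref{eq:loss}), the second term on the right is at most $Y/\delta$.

The last term is the force associated with absorption. With the antisymmetric tensor $S_{ji}=\mathrm{Im}(E_j^*E_i)$,
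\begin{gather*}
\mathrm{Im}(E_j^*\partial_iE_j)=\mathrm{Re}(\mathbf E^*\!\times\mathbf H)_i+\partial_jS_{ji}-\mathrm{Im}(E_i\nabla\!\cdot\mathbf E^*).
\end{gather*}
The first part contributes at most $2\sqrt{XY}$, where $X=\int\varepsilon_2|\mathbf H|^2$. We integrate the second by parts. Antisymmetry removes the boundary term and the term in $\partial_j\hat r_i$, and leaves $-2\int S_{ji}\hat r_i\partial_j\varepsilon_2$. Only the tangential part of $\nabla\varepsilon_2$ enters, so this is at most $2\int|\nabla\varepsilon_2||\mathbf E_T||E_r|\le Y/t$. For the third part, $\nabla\cdot\mathbf E=-\mathbf E\cdot\nabla\varepsilon/\varepsilon$, and Eq.~(\ref{eq:smooth}) gives $|\nabla\varepsilon|\le|\varepsilon|/t$. It contributes at most $2Y/t$. Altogether,
\begin{gather}\label{eq:outside}
\Pi(d)\le2\Phi_\infty+\left(\frac1\delta+\frac3t\right)Y+2\sqrt{XY}.
\end{gather}

To control $X$, multiply the imaginary part of Eq.~(\ref{eq:poynting}) by $\varepsilon_2$ and integrate over $r>d$. By condition (iii),
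\begin{gather*}
X\le n^2Y+\frac{\sqrt{XY}}{t}+\varepsilon_b|\Psi(d)| .
\end{gather*}
Hence $\sqrt X\le(n+1/t)\sqrt Y+\sqrt{\varepsilon_b|\Psi|}$. Using $2\sqrt{Y\varepsilon_b|\Psi|}\le Y/t+t\varepsilon_b|\Psi|$ and $t\varepsilon_b\le\delta$, we get
\begin{gather}\label{eq:XY}
2\sqrt{XY}\le\left(2n+\frac3t\right)Y+\delta\,|\Psi(d)| .
\end{gather}

We now combine Eqs.~(\ref{eq:inside}), (\ref{eq:outside}) and (\ref{eq:XY}), and insert $Y=(1-\eta)F/n$ and $\Phi_\infty=\eta F/n$. The result is
\begin{gather*}
Z-z^2\le\alpha F+\theta\,(Z+z^2),\\
\alpha=\frac{1-\eta+6\delta/t+2n\delta}{n\delta}.
\end{gather*}
Thus $(1-\theta)CF^2\le\alpha F+(1+\theta)z^2$, which implies
\begin{gather*}
F\le\frac{\alpha}{(1-\theta)C}+z\sqrt{\frac{1+\theta}{(1-\theta)C}}\le\frac{\alpha+z\sqrt C}{(1-\theta)C}.
\end{gather*}
Since $z\sqrt C\le1+2/(nd)$, Eq.~(\ref{eq:upper}) follows. Both $\Delta$ and $\theta$ vanish with $\delta$. Equations (\ref{eq:lowerstar}) and (\ref{eq:upper}) therefore prove Eq.~(\ref{eq:main}), in the precise sense that all limiting values of $nk\delta F^*$, as $\delta\to0$ and then $t\to0$, lie between 1 and $1/C(nkd)$.

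\section{Discussion}

For a deep emitter, Eqs.~(\ref{eq:purcell}) and (\ref{eq:main}) give the optimum
\begin{gather}\label{eq:QV}
\frac QV=\frac{2\pi\lambda}{3n\delta}\left(\frac n\lambda\right)^3 .
\end{gather}
Table \ref{tab} compares the design with the limit for the divacancy in 3C SiC. The smallest core already gives more than 92\% of Eq.~(\ref{eq:QV}). With this core and ten shells, Eq.~(\ref{eq:design}) gives $Q/V>8.1\times10^5\,(n/\lambda)^3$ at $\delta=1$ pm, and more than $10^8\,(n/\lambda)^3$ without absorption.

The shells need not be suspended. Replacing air by silica of index 1.45 amounts to $n\to n/1.45$ and $k\to1.45k$, which leaves $nk$ unchanged. The resulting solid structure gives more than 89\% of Eq.~(\ref{eq:QV}) with the smallest core.

\begin{table}[htbp]
\caption{$Q/V$ in units of $10^5(n/\lambda)^3$ for $n=2.6$, $\lambda=1100$ nm and $\delta=1$ pm, to leading order. The design column is the lower bound (\ref{eq:design}) for many shells and a core of radius $d$. The limit column applies to every geometry with the same $d$. Both scale as $1/\delta$. For $t=0.5$ nm, the corrections in Eq.~(\ref{eq:upper}) raise the first three limits by 1.2\%.}
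\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$m$ & $d$ (nm) & $C(x_m)$ & $\Lambda_m$ & Design & Limit\\
\hline
1 & 303 & 0.953 & 1.129 & 8.23 & 9.30\\
2 & 520 & 0.984 & 1.047 & 8.60 & 9.01\\
3 & 734 & 0.992 & 1.025 & 8.71 & 8.94\\
$\infty$ & $\infty$ & 1 & 1 & 8.86 & 8.86
\end{tabular}
\end{ruledtabular}
\end{table}

The limit applies directly to the L3 cavity of Ref.~\cite{source}, whose membrane is 240 nm thick. For an emitter at its center we may take $d=115$ nm and $t=0.5$ nm, so that $C=0.487$. At $\delta=4$ pm, Eq.~(\ref{eq:upper}) gives $Q/V<4.8\times10^5\,(n/\lambda)^3$. With such surfaces, no arrangement of holes that leaves this clearance around the emitter can reach the simulated value.

A rough estimate, which is not part of the proofs, suggests that the L3 geometry lies well below the limit. If its mode has the vertical profile of the fundamental TE slab mode, the two faces alone limit $Q$ to about $320\ \mathrm{nm}/\delta$. For $\delta=1$ pm and $V=1.22\,(\lambda/n)^3$ this gives $Q/V\approx2.6\times10^5\,(n/\lambda)^3$ before sidewalls and radiation are counted. That is about a third of the value guaranteed for ten shells with the same surfaces.

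Equation (\ref{eq:upper}) also covers coupled cavities, interfering resonances and complete band gaps. None of them can exceed Eq.~(\ref{eq:QV}) for a deep emitter. A substantial gain requires a surface close to the emitter, as in bowtie cavities \cite{choi,albrechtsen}. Since $C\approx2x^2/9$ at small $x$, this gain is at most about $9/[2(nkd)^2]$. We have not shown that the bound is attained at small $d$. At $d=115$ nm the two sides of Eq.~(\ref{eq:main}) differ by a factor of about two.

For a photon source, the factor $1-\eta$ in Eq.~(\ref{eq:upper}) is the price of extracting the light. To leading order, the enhancement $\eta F$ of the emission that reaches the far field is at most $1/(4nk\delta C)$. The bound also translates into a requirement on the surfaces. Following Ref.~\cite{source}, take a Debye--Waller factor $DW=0.07$, a decay rate $\gamma_0=(19\ \mathrm{ns})^{-1}$ and a dephasing rate $\gamma_{tot}=2\pi\times2$ GHz for the 3C divacancy. The best ZPL cooperativity $DW\,F\gamma_0/(\gamma_0+2\gamma_{tot})$ of a deep emitter is then about $10\ \mathrm{pm}/\delta$. A cooperativity above one thus requires $\delta\lesssim10$ pm, whatever the cavity.

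\section{Conclusion}

We have determined the largest Purcell factor that a dielectric cavity with absorbing surfaces can provide to a deep emitter. It equals $\lambda/(2\pi n\delta)$ to leading order and is attained by concentric shells. At a depth of $\lambda/2n$ the optimum is fixed to within 12\%, with no restriction on the size or topology of the cavity.

We report no device or simulation, and the measured records stand. The design assumes smooth interfaces and a transparent bulk, and it is harder to fabricate than a membrane. The upper limit holds also for rough surfaces and for bulk loss outside the emitter's neighborhood. It tells how far any SiC cavity is from the best that its surfaces permit, and hence whether further progress must come from the geometry or from surface passivation.

\begin{thebibliography}{99}
\bibitem{christle} D. J. Christle et al., Phys. Rev. X \textbf{7}, 021046 (2017).
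\bibitem{source} I. Chatzopoulos, F. Martini, R. Cernansky, and A. Politi, \emph{High-Q/V two-dimensional photonic crystal cavities in 3C-SiC}, arXiv:1812.01548.
\bibitem{song} B.-S. Song et al., Optica \textbf{6}, 991 (2019).
\bibitem{crook} A. L. Crook et al., Nano Lett. \textbf{20}, 3427 (2020).
\bibitem{lukin} D. M. Lukin et al., Nat. Photonics \textbf{14}, 330 (2020).
\bibitem{asano18} T. Asano and S. Noda, Opt. Express \textbf{26}, 32704 (2018).
\bibitem{choi} H. Choi, M. Heuck, and D. Englund, Phys. Rev. Lett. \textbf{118}, 223605 (2017).
\bibitem{albrechtsen} M. Albrechtsen et al., Nat. Commun. \textbf{13}, 6281 (2022).
\bibitem{borselli} M. Borselli, T. J. Johnson, and O. Painter, Appl. Phys. Lett. \textbf{88}, 131114 (2006).
\bibitem{asano17} T. Asano et al., Opt. Express \textbf{25}, 1769 (2017).
\bibitem{miller} O. D. Miller et al., Opt. Express \textbf{24}, 3329 (2016).
\bibitem{shim} H. Shim, L. Fan, S. G. Johnson, and O. D. Miller, Phys. Rev. X \textbf{9}, 011043 (2019).
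\bibitem{gustafsson} M. Gustafsson, K. Schab, L. Jelinek, and M. Capek, \emph{Upper bounds on absorption and scattering}, arXiv:1912.06699.
\bibitem{chao} P. Chao, R. Kuate Defo, S. Molesky, and A. Rodriguez, \emph{Maximum electromagnetic local density of states via material structuring}, arXiv:2209.08668.
\bibitem{zhao} Q. Zhao, L. Zhang, and O. D. Miller, \emph{Minimum dielectric-resonator mode volumes}, arXiv:2008.13241.
\bibitem{brady} D. Brady, G. Papen, and J. E. Sipe, J. Opt. Soc. Am. B \textbf{10}, 644 (1993).
\bibitem{xu} Y. Xu, W. Liang, A. Yariv, J. G. Fleming, and S.-Y. Lin, Opt. Lett. \textbf{28}, 2144 (2003); \textbf{29}, 424 (2004).
\bibitem{morawetz} C. S. Morawetz and D. Ludwig, Commun. Pure Appl. Math. \textbf{21}, 187 (1968).
\bibitem{perthame} B. Perthame and L. Vega, J. Funct. Anal. \textbf{164}, 340 (1999).
\bibitem{cms} T. Chaumont-Frelet, A. Moiola, and E. A. Spence, \emph{Explicit bounds for the high-frequency time-harmonic Maxwell equations in heterogeneous media}, arXiv:2301.07092.
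\end{thebibliography}

\end{document}
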